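\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{fgt}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\h}{\lie h}
\newcommand{\Iw}{\lie i}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cox}{\mathsf h}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[A strong Macdonald theorem with arbitrary coefficients]{A strong Macdonald theorem for all finite--dimensional representations of affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
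\maketitle

\section*{Introduction}

This paper is about higher extensions between objects of the category $\cC$ of finite--dimensional representations of the loop algebra $L(\g)$ of a complex simple Lie algebra $\g$. Chari and Moura \cite{CM} proved that the blocks of $\cC$ are parametrized by spectral characters. They link irreducible modules by chains of extensions that depend only on the first jet of a loop at a point, and a remark in their Section 3 asks about modules that depend on jets of higher order. Every object of $\cC$ depends on finitely many jets, that is, it is a module for a truncated algebra
\[
L_f(\g)=L(\g)/fL(\g),\qquad f\in\C[t],\quad f(0)\ne0.
\]
We study the $\Ext$ groups over these algebras, in all degrees and for arbitrary pairs of modules.

Without truncation, $\Ext^1$ between irreducible modules was computed in \cite{Kod}, and $\Ext^2$ is studied in \cite{BDMN}. Over $\g[t]$, the theorem of Garland and Lepowsky \cite{GL} gives all $\Ext$ groups between evaluation modules at the origin. The truncated problem is much harder. When both modules are trivial, its solution is the isomorphism
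\[
H^\bullet(\g[t]/t^n)\cong H^\bullet(\g)^{\otimes n}.
\]
Together with its graded refinement, this is the strong Macdonald conjecture of Hanlon \cite{H1,H2} and Feigin \cite{Fe}. It implies Macdonald's constant term identity and was proved by Fishel, Grojnowski and Teleman \cite{FGT}. Slofstra \cite{Sl} extended it to parahoric and twisted algebras, again with trivial coefficients. With non--trivial coefficients, the case $n=2$ is already the problem of decomposing the exterior algebra of $\g$; see \cite{R}.

We prove that the strong Macdonald theorem holds with arbitrary coefficients once the truncation is deep enough. Given $V,V'\in\cC$, there is a polynomial $f_0$ such that
\[
\Ext^\bullet_{L_f(\g)}(V,V')\cong \Ext^\bullet_{L_{f_0}(\g)}(V,V')\otimes H^\bullet(\g)^{\otimes(\deg f-\deg f_0)}
\]
for every multiple $f$ of $f_0$. For irreducible modules we give $f_0$ explicitly, and we show that these spaces are non--zero exactly when the spectral characters agree. Thus the $\Ext$ groups of a pair decide whether it lies in one block, with no intermediate modules. Behind this is a finiteness theorem for the cohomology of $\g[t]$ with coefficients in $S(\g[t]^\vee)\otimes V$: it is finitely generated over the corresponding algebra for $V=\C$, although that algebra is not Noetherian.

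For $sl_2$ we also compute the finite factor, and so obtain all $\Ext$ groups between irreducible modules over all truncations. In particular the cohomology of the nilpotent Lie algebra $sl_2\otimes t\C[t]/t^n$ has dimension $n^22^{n-1}$. For other $\g$ we do not obtain a closed formula for the finite factor. We show instead that its size can be exponential in the highest weight. Our bound for $f_0$ is not claimed to be optimal.

The proof takes as input the main theorem of \cite{FGT} and Feigin's resolution of $\g[t]/t^n$. We pass to the Iwahori subalgebra and compare the cohomologies of two characters related by a simple reflection. This step uses Demazure's rank one vanishing argument \cite{De}. It is a homological form of the Hecke operators in Cherednik's proof of the constant term identity \cite{Ch}, and such operators have been categorified in this setting by Kato, Khoroshkin and Makedonskyi \cite{KKM}. Going once around a loop of reflections shows that a minimal model of the cochain complex is eventually periodic. The main point is that periodicity forces Feigin's spectral sequence to degenerate for large $n$. Since its limit is finite--dimensional, the model is finite. Poincar\'e duality then gives the explicit bounds.

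Section 1 collects the preliminaries. In Section 2 we state the theorems and reduce them to two propositions. Section 3 treats the Iwahori subalgebra, and the propositions are proved in Sections 4 and 5. The appendix contains the computation for $sl_2$ and the growth estimate.

\section{Preliminaries}

Let $r$ be the rank of $\g$, and fix a Cartan subalgebra $\h$ and a Borel subalgebra $\lie b=\h\oplus\lie n$. We write $R^+$, $Q$, $P^+$ and $W$ for the positive roots, the root lattice, the dominant weights and the Weyl group. The simple roots are $\alpha_1,\dots,\alpha_r$, the highest root is $\theta$, half the sum of the positive roots is $\rho$, and $h_\alpha$ is the coroot of $\alpha$. Let $e_1,\dots,e_r$ be the exponents and $\cox$ the Coxeter number, so that
\[
1\le e_i\le\cox-1,\qquad \dim\g=\sum_i(2e_i+1)=r(\cox+1).
\]
Choose homogeneous generators $\Phi_i$ of $S(\g^*)^\g$ with $\deg\Phi_i=e_i+1$.

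Set $\g_n=\g[t]/t^n\g[t]$. Its finite--dimensional irreducible modules are the irreducible $\g$--modules $V(\lambda)$, $\lambda\in P^+$, with $t\g[t]$ acting by zero. Put $|\lambda|=\max_{\alpha\in R^+}\lambda(h_\alpha)$. Every weight $\beta$ of $V(\lambda)$ satisfies $|\beta(h_\alpha)|\le|\lambda|$. By \cite{HS}, for a finite--dimensional $\g_n$--module $V$,
\begin{equation}\label{levi}
H^\bullet(\g_n;V)\cong H^\bullet(\g)\otimes H^\bullet(\g_n,\g;V),
\end{equation}
and $H^\bullet(\g)$ is an exterior algebra on generators of degrees $2e_i+1$.

The irreducible objects of $\cC$ are the tensor products $\bigotimes_{a\in\C^\times}V(\lambda_a)_a$, where almost all $\lambda_a$ are zero and the subscript indicates evaluation at $a$. The spectral character of such a module is the function $a\mapsto\lambda_a \bmod Q$; see \cite{CM}.

\subsection{}
For a graded subspace $\lie m\subset L(\g)$, let $\lie m^\vee$ be its restricted dual. Let $\Iw=\lie b\oplus t\g[t]$ be the Iwahori subalgebra. We use the relative Chevalley--Eilenberg complexes
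\begin{align*}
M(V)&=\bigl(\Lambda(\g[t]/\g)^\vee\otimes S(\g[t]^\vee)\otimes V\bigr)^{\g},\\
X(E)&=\bigl(\Lambda(\Iw/\h)^\vee\otimes S(\Iw^\vee)\otimes E\bigr)^{\h},
\end{align*}
with differential $d$. Here $V$ is a finite--dimensional module for some $\g_n$, and $E$ is a finite--dimensional graded $\Iw$--module on which $\h$ acts semisimply. Both constructions are exact functors.

We write $p$ for the exterior degree and $s$ for the symmetric degree. If the coefficients are graded there is a third grading $w$: a linear form on $\g\otimes t^j$ has $w=j$, and the action of $\g\otimes t^j$ on the coefficients lowers $w$ by $j$. The module $V(\lambda)$ is placed in $w=0$. Degrees are written $(p,s,w)$, so $d$ has degree $(1,0,0)$.

Let $\psi$ and $\sigma$ denote the exterior and the symmetric argument of a cochain. For $1\le i\le r$ define
\begin{equation}\label{ab}
a_{ij}=[t^j]\,\Phi_i(\sigma)\quad(j\ge0),\qquad
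b_{ij}=[t^j]\,(d\Phi_i)_\sigma(t\psi')\quad(j\ge1),
\end{equation}
where $[t^j]$ extracts a coefficient. These are cocycles, because $\Phi_i$ is invariant and $t\,d/dt$ is a derivation of $L(\g)$. Their degrees are
\[
\deg a_{ij}=(0,e_i+1,j),\qquad \deg b_{ij}=(1,e_i,j).
\]
Let $\cH$ be the free graded commutative algebra on the $a_{ij}$ and $b_{ij}$. Multiplication makes $M(V)$ and $X(E)$ into differential graded $\cH$--modules. For $1\le k\le n$ put
\[
\cH_k=\C[a_{ij}:j\ge0]\otimes\Lambda(b_{ij}:j\ge k),\qquad
\Lambda_{k,n}=\Lambda(b_{ij}:k\le j<n),
\]
so that $\cH_k=\Lambda_{k,n}\otimes\cH_n$. We shall use Theorems A and B of \cite{FGT} in the following form.

\begin{fgt}[Fishel--Grojnowski--Teleman]
The map $\cH\to M(\C)$ is a quasi--isomorphism. For all $n\ge1$ we have $H^\bullet(\g_n)\cong H^\bullet(\g)^{\otimes n}$ as graded vector spaces.
\end{fgt}

\subsection{}
We recall Feigin's resolution; see \cite[Section 2]{FGT}. For $n\ge1$ let $\partial_n$ be the odd derivation which sends exterior generators to symmetric generators by the substitution $\psi=t^n\sigma$, and which kills the symmetric generators and the coefficients. It has degree $(-1,1,-n)$ and square zero. It anticommutes with $d$ provided that $t^n\g[t]$, respectively $t^n\Iw$, kills the coefficients.

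Since $\partial_n$ is a Koszul differential, its cohomology is the relative cochain complex of the truncated algebra, lying in $s=0$. The double complex with bidegree $(p+s,s)$ is in the first quadrant, and therefore
\begin{equation}\label{feigin}
H^\bullet(M(V),d+\partial_n)=H^\bullet(\g_n,\g;V),\qquad
H^\bullet(X(E),d+\partial_n)=H^\bullet(\Iw/t^n\Iw,\h;E).
\end{equation}
Here the cohomological degree is $p+2s$. For graded coefficients $w+ns$ is also preserved, and we call it the $t$--weight. From \eqref{ab} and Euler's identity,
\begin{equation}\label{dn}
\partial_na_{ij}=0,\qquad \partial_nb_{ij}=0\quad(j<n),\qquad
\partial_nb_{i,n+j}=\bigl(n(e_i+1)+j\bigr)a_{ij}\quad(j\ge0).
\end{equation}
Hence $\Lambda_{1,n}$ acts on the spaces \eqref{feigin}, and the augmentation ideal $\cH_n^+$ is acyclic for $\partial_n$.

\subsection{}
Call a trigraded differential graded $\cH$--module $K$ \emph{admissible} if $s\ge0$ on $K$, if $w$ is bounded below for each $s$, and if each $(s,w)$--component is finite--dimensional. Such a module has a minimal model over $\cH_k$. This is a quasi--isomorphism
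\[
(\cH_k\otimes T_k(K),D)\longrightarrow K,\qquad D\,T_k(K)\subset\cH_k^+\otimes T_k(K).
\]
It is constructed by induction on $s$, adjoining generators to kill the cohomology of the mapping cone; this works because $s\ge1$ on $\cH^+$. We have $T_k(K)=\Tor^{\cH_k}(\C,K)$, and this space has finite--dimensional $(s,w)$--components. We record four standard properties.

\begin{lem}\label{tor}
Let $K$ be admissible and $k\le n$.
\begin{enumerate}
\item[(i)] A short exact sequence of admissible modules gives a long exact sequence for $T_k$, with connecting map of degree $(1,0,0)$.
\item[(ii)] $T_k(K)$ is a subquotient of $\Gamma_k\otimes K$. Here $\Gamma_k$ is free graded commutative, with one generator of degree $\deg x-(1,0,0)$ for each generator $x$ of $\cH_k$.
\item[(iii)] As a $\Lambda_{k,n}$--module, $T_n(K)$ is the cohomology of $(\Lambda_{k,n}\otimes T_k(K),\bar D)$, where $\bar D$ is the reduction of $D$ modulo $\cH_n^+$.
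\item[(iv)] As a graded space, $T_k(K)$ is a subquotient of $\Gamma_{k,n}\otimes T_n(K)$. Here $\Gamma_{k,n}$ is a polynomial algebra on generators of degrees $(0,e_i,j)$, $k\le j<n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the long exact sequence for $\Tor$, and (ii) comes from the Koszul resolution of $\C$. The model over $\cH_k$ is filtered, by the $s$--degree of its generators, with quotients that are free over $\cH_n$ and have zero differential. It therefore computes $\Tor^{\cH_n}$, which gives (iii). The complex in (iii) is itself a minimal model over $\Lambda_{k,n}$, so its Koszul complex over $\Lambda_{k,n}$ has cohomology $T_k(K)$. Filtering that Koszul complex by the degree in $\Gamma_{k,n}$ gives (iv).
\end{proof}

\section{Extensions over truncated loop algebras}

For an integer $l\ge0$ define
\[
k(l)=\Bigl\lfloor\frac{(\cox-1)\,l}{\cox}\Bigr\rfloor+1,\qquad
m(l)=2+r\binom{k(l)-1}{2}.
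\]
Both functions are non--decreasing. In the next statement all polynomials have non--zero constant term.

\begin{thm}\label{main}
Let $V,V'\in\cC$.
\begin{enumerate}
\item[(i)] There is a polynomial $f_0$ such that $V$ and $V'$ are $L_{f_0}(\g)$--modules and, for every multiple $f$ of $f_0$,
\[
\Ext^\bullet_{L_f(\g)}(V,V')\cong \Ext^\bullet_{L_{f_0}(\g)}(V,V')\otimes H^\bullet(\g)^{\otimes(\deg f-\deg f_0)}
\]
as graded vector spaces.
\item[(ii)] Suppose that $V=\bigotimes_{a\in A}V(\lambda_a)_a$ and $V'=\bigotimes_{a\in A}V(\mu_a)_a$, with $A\subset\C^\times$ finite. Then one can take
\[
f_0=\prod_{a\in A}(t-a)^{m(|\lambda_a|+|\mu_a|)},
\]
and the spaces in (i) are non--zero if and only if $V$ and $V'$ have the same spectral character.
\end{enumerate}
\end{thm}

At a single point we have a more precise result.

\begin{thm}\label{local}
Let $V$ be a finite--dimensional $\g_{n_0}$--module.
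\begin{enumerate}
\item[(i)] The cohomology of $M(V)$ is a finitely generated $\cH$--module.
\item[(ii)] There is $m\ge n_0$ such that, for all $n\ge m$,
\[
H^\bullet(\g_n,\g;V)\cong\Lambda_{m,n}\otimes H^\bullet(\g_m,\g;V)
\]
as $\Lambda_{m,n}$--modules graded by cohomological degree.
\item[(iii)] For $V=V(\lambda)$ one can take $m=m(|\lambda|)$. There is a Laurent polynomial $P_\lambda(u,v,q)$ with non--negative coefficients such that, for all $n\ge m$, the Poincar\'e polynomial of $H^\bullet(\g_n,\g;V(\lambda))$ is
\[
P_\lambda(u,u^2q^n,q)\prod_{i=1}^r\prod_{j=m}^{n-1}\bigl(1+u^{2e_i+1}q^{ne_i+j}\bigr).
\]
Here $u$ records the cohomological degree and $q$ the $t$--weight. We have $P_\lambda\ne0$ if and only if $\lambda\in Q$.
\end{enumerate}
\end{thm}

Both theorems will be deduced from the following two propositions, in which $\lambda\in P^+$ and $k=k(|\lambda|)$.

\begin{prop}\label{finite}
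The space $T_k(M(V(\lambda)))$ is finite--dimensional.
\end{prop}

\begin{prop}\label{bound}
Every degree $(p,s,w)$ occurring in $T_k(M(V(\lambda)))$ satisfies
\[
0\le w-p\le r\binom{k-1}{2}.
\]
If $\g=sl_2$ and $\lambda=j\alpha_1$, it also satisfies $p+s=j$.
\end{prop}

They are proved in Sections 4 and 5. The rest of this section explains how they imply the theorems.

By a \emph{finite model} of $M(V)$ we mean a quasi--isomorphism $\varphi:F=(\cH_k\otimes T,D)\to M(V)$ of $(p,s)$--graded differential graded $\cH_k$--modules, for some $k$, where $T$ has a finite homogeneous basis $x_1,x_2,\dots$ with $Dx_i\in\sum_{j<i}\cH_kx_j$. A finite model over $\cH_k$ is also one over $\cH_{k'}$ for $k'\ge k$.

\begin{lem}\label{model}
Let $V$ be a finite--dimensional $\g_{n_0}$--module and $\varphi$ a finite model of $M(V)$. Choose $m\ge\max(k,n_0)$ so that $D(T)$ involves no $b_{ij}$ with $j\ge m$, and $\varphi(T)$ involves no exterior generator with $w\ge m$. Then for all $n\ge m$,
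\[
H^\bullet(\g_n,\g;V)\cong\Lambda_{m,n}\otimes H^\bullet(\Lambda_{k,m}\otimes T,\bar D)
\]
as $\Lambda_{m,n}$--modules, the right side being graded by $p+2s$.
\end{lem}

\begin{proof}
Let $\partial_n$ act on $F$ through the factor $\cH_k$, by \eqref{dn}. The choice of $m$ means that $\partial_n$ kills both $D(T)$ and $\varphi(T)$. Hence it anticommutes with $D$ and commutes with $\varphi$. The filtration by $s$ is finite in each total degree $p+2s$, so
\[
\varphi:(F,D+\partial_n)\longrightarrow(M(V),d+\partial_n)
\]
is a quasi--isomorphism.

The subcomplex $\cH_n^+F$ has a finite filtration with quotients $(\cH_n^+,\partial_n)\otimes\Lambda_{k,n}x_i$, so it is acyclic. By \eqref{feigin}, $H^\bullet(\g_n,\g;V)$ is therefore the cohomology of $F/\cH_n^+F=(\Lambda_{k,n}\otimes T,\bar D)$. Since $\bar D$ involves no $b_{ij}$ with $j\ge m$, this complex is $\Lambda_{m,n}\otimes(\Lambda_{k,m}\otimes T,\bar D)$.
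\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{finite}, each $M(V(\lambda))$ has a finite model. The functor $M$ is exact, so the horseshoe lemma and induction on the length give a finite model of $M(V)$. An integer $m$ as in Lemma \ref{model} exists because $T$ is finite--dimensional. Comparing the conclusions of that lemma for $n$ and for $m$ proves (ii).

The coefficients of $D$ lie in a subalgebra $\cH'$ generated by finitely many of the generators of $\cH_k$. This subalgebra is Noetherian and $\cH_k$ is free over it. Thus $H^\bullet(F)=\cH_k\otimes_{\cH'}H^\bullet(\cH'\otimes T)$ is finitely generated, which proves (i).

For (iii), use the minimal model over $\cH_k$ with $k=k(|\lambda|)$, and put $N=r\binom{k-1}2$. The quantity $w-p$ is non--negative on all generators of $\cH$ and of the cochain algebra. It equals $j-1$ on $b_{ij}$ and on an exterior generator with $w=j$. By Proposition \ref{bound} it lies between $0$ and $N$ on $T$, and $D$ lowers it by one. So $m=N+2$, which is at least $k$, satisfies the hypotheses of Lemma \ref{model}. All maps in the proof of that lemma now preserve the $t$--weight. By Lemma \ref{tor}(iii), the formula holds with
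\[
P_\lambda=\sum\dim T_m(M(V(\lambda)))^{p,s,w}\,u^pv^sq^w .
\]
If $\lambda\notin Q$ then $M(V(\lambda))=0$. If $\lambda\in Q$, then $H^0(M(V(\lambda)))$ contains $(S(\g^*)\otimes V(\lambda))^\g$, which is non--zero by Kostant's theorem \cite{K} because $0$ is a weight of $V(\lambda)$. The minimal model over $\cH_m$ is then non--zero, and so is $P_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ vanishes to order $n_a$ at $a$, then $L_f(\g)\cong\bigoplus_a\g_{n_a}$, and the $\Ext$ space is the cohomology of this algebra with coefficients in $U=V^*\otimes V'$. Let $A$ be a finite set such that only the summands with $a\in A$ act non--trivially on $V$ and $V'$. By the K\"unneth formula and \cite{FGT}, each of the other summands contributes a factor $H^\bullet(\g)^{\otimes n_a}$. We may therefore assume that all zeros of $f$ lie in $A$.

Form the complex $M(U)$ for the pair $(\g[t]^{\oplus A},\g^{\oplus A})$. It is a module over $\cH^{\otimes A}$. For an irreducible constituent of $U$, the corresponding complex is a tensor product of complexes $M(V(\nu))$, so it has a finite model over $\cH_k^{\otimes A}$ for large $k$. By the horseshoe lemma, so does $M(U)$. Now apply the proof of Lemma \ref{model} with the differential $\sum_a\partial_{n_a}$. When all $n_a$ are at least a suitable $m$, it expresses the relative cohomology as the tensor product of $\bigotimes_a\Lambda_{m,n_a}$ with a graded space independent of the $n_a$. Since $\Lambda_{m,n}\cong H^\bullet(\g)^{\otimes(n-m)}$, part (i) follows from \eqref{levi}, applied to the Levi factor $\g^{\oplus A}$.

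In (ii), the K\"unneth formula reduces us to the modules $V(\lambda_a)^*\otimes V(\mu_a)$. Each is a direct sum of modules $V(\nu)$ with $|\nu|\le|\lambda_a|+|\mu_a|$ and $\nu\equiv\mu_a-\lambda_a \bmod Q$. Both assertions follow from Theorem \ref{local}(iii).
\end{proof}

\begin{rem}
The non--vanishing in Theorem \ref{main}(ii) depends on the truncation. For $\g=sl_3$ the weight $2\theta$ lies in $Q$, but $H^\bullet(\g[t];V(2\theta))=0$ by \cite{GL}, since $2\theta+\rho\notin W\rho+3Q$.
\end{rem}

\section{The Iwahori subalgebra}

Throughout this section $k\ge1$ is fixed. Call an admissible module $K$ \emph{negligible} if $T_k(K)$ is finite--dimensional. Write $K\approx K'$ if $T_k(K)$ and $T_k(K')$ have the same dimension in all but finitely many degrees $(p,s,w)$. We denote by $K\langle1\rangle$ the module $K$ with $s$ raised by one, and by $K[1]$ the usual shift, $K[1]^p=K^{p+1}$.

We first compare the two complexes of Section 1. For $V=\C$ the comparison is in \cite{FGT}.

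\begin{lem}\label{springer}
Let $V=V(\lambda)$. Restriction of cochains and multiplication by functions on $\lie b/\lie n=\h$ give a quasi--isomorphism of $\cH$--modules
\[
M(V)\otimes_{\C[a_{10},\dots,a_{r0}]}S(\h^*)\longrightarrow X(V).
\]
Consequently $M(V)$ is negligible if and only if $X(V)$ is, and $X(\C)$ is negligible.
\end{lem}

\begin{proof}
Filter both sides by the exterior degree in $(t\g[t])^\vee$. The associated graded map is
\[
(S(\g^*)\otimes N)^\g\otimes_{S(\g^*)^\g}S(\h^*)\longrightarrow C^\bullet(\lie b,\h;S(\lie b^*)\otimes N),
\]
where $N=\Lambda(t\g[t])^\vee\otimes S(t\g[t])^\vee\otimes V$ is a locally finite $\g$--module. By \cite{K}, both sides are bounded complexes of free graded $S(\h^*)$--modules. By the graded Nakayama lemma we may reduce modulo $\h^*$. The map becomes
\[
(\C[\mathcal N]\otimes N)^\g\longrightarrow C^\bullet(\lie b,\h;S(\lie n^*)\otimes N),
\]
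where $\mathcal N$ is the nilpotent cone. This is a quasi--isomorphism, because the structure sheaf of the cotangent bundle of the flag variety has global sections $\C[\mathcal N]$ and no higher cohomology \cite{K,He}.

The remaining assertions hold because $S(\h^*)$ is free of rank $|W|$ over $S(\g^*)^\g$, and $T_k(M(\C))=T_k(\cH)=\Lambda_{1,k}$.
\end{proof}

As usual, $\g_\alpha\otimes t^j$ has affine weight $\alpha+j\delta$. Put $\alpha_0=\delta-\theta$, $h_0=-h_\theta$, and $h_i=h_{\alpha_i}$ for $i\ge1$; we let $\delta$ vanish on $\h$. For $0\le i\le r$ choose root vectors $x_i^\pm\in L(\g)$ of weights $\pm\alpha_i$. Write
\[
\lie p_i=\Iw\oplus\C x_i^-=\lie l_i\ltimes\lie u_i,\qquad \lie l_i=\h\oplus\C x_i^+\oplus\C x_i^-,
\]
where $\lie u_i$ is the sum of the positive affine root spaces other than $\C x_i^+$.

For $\beta=\bar\beta+c\delta\in Q\oplus\Z\delta$, let $\C_\beta$ be the one--dimensional $\Iw$--module of weight $\bar\beta$, placed in $w=-c$. We abbreviate $X(\C_\beta)$ to $X(\beta)$. Thus $X(\beta+\delta)$ is $X(\beta)$ with $w$ lowered by one.

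\begin{prop}\label{reflect}
Let $0\le i\le r$ and suppose that $\beta(h_i)=-l<0$. If $X(\beta+j\alpha_i)$ is negligible for $0<j<l$, then
\[
X(\beta+l\alpha_i)\approx X(\beta)\langle1\rangle .
\]
\end{prop}

\begin{proof}
Introduce the cochain complex
\[
Y(E)=\bigl(\Lambda(\Iw/\h)^\vee\otimes S(\lie p_i^\vee)\otimes E\bigr)^\h .
\]
The formulas \eqref{ab} still define cocycles when $\sigma\in\lie p_i$, so $Y(E)$ is an admissible $\cH$--module. For $\gamma\in\beta+\Z\alpha_i$ with $\gamma(h_i)=\nu$, write $X_\nu=X(\gamma)$ and $Y_\nu=Y(\C_\gamma)$. The linear forms on $\lie p_i$ that vanish on $\Iw$ form an $\Iw$--submodule isomorphic to $\C_{\alpha_i}$. This gives exact sequences of differential graded $\cH$--modules
\begin{equation}\label{koszul}
0\to Y_{\nu+2}\langle1\rangle\to Y_\nu\to X_\nu\to0 .
\end{equation}

For $\nu\ge-1$ of the same parity as $l$, let $E_\nu$ be the following $\Iw$--module. It has one basis vector for each $\gamma\in\beta+\Z\alpha_i$ with $-\nu\le\gamma(h_i)\le\nu+2$. The element $x_i^+$ sends each basis vector to the next and the last to zero, and $\lie u_i$ acts by zero.

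We claim that $Y(E_\nu)$ is acyclic. Filter it by the exterior degree in $\lie u_i^\vee$. The associated graded complex is the map of $\h$--weight spaces
\[
x_i^+:(N\otimes E_\nu)_0\longrightarrow(N\otimes E_\nu)_{\bar\alpha_i},\qquad N=\Lambda(\lie u_i^\vee)\otimes S(\lie p_i^\vee).
\]
Now $N$ is a locally finite $\lie l_i$--module, and $E_\nu$ is an irreducible $\lie l_i$--module twisted by the character $\bar\alpha_i/2$. The map is therefore the action of $x_i^+$ from weight $-\bar\alpha_i/2$ to weight $\bar\alpha_i/2$ in a locally finite $\lie l_i$--module. It is bijective by $sl_2$--theory, and the claim follows.

Next we show that
\begin{equation}\label{middle}
Y_\nu\text{ is negligible for }-l+2\le\nu\le l.
\end{equation}
By \eqref{koszul} and the hypothesis, $Y_{\nu+2}\langle1\rangle\approx Y_\nu$ for $-l+2\le\nu\le l-2$. So it suffices to treat one value of $\nu$. If $l$ is odd, then $Y_1=Y(E_{-1})$ is acyclic and we are done.

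Suppose that $l$ is even. The acyclicity of $Y(E_0)$ gives $Y_0\approx Y_2[1]$, while $Y_0\approx Y_2\langle1\rangle$. Hence the dimension function of $T_k(Y_0)$ is invariant under translation by $(1,1,0)$ outside a finite set of degrees.

On the other hand, $p$ is bounded above on $T_k(Y_0)$ for each fixed $w$. To see this, define a linear form $\phi$ on $Q\oplus\Z\delta$ by $\phi(\alpha_i)=0$ and $\phi(\alpha_j)=1$ for $j\ne i$. It is non--negative on the weights of $\lie p_i$ and at least $1$ on those of $\lie u_i$. A monomial in $Y(\C_\gamma)$ has affine weight $-w\delta$ and at least $p-1$ exterior factors from $\lie u_i^\vee$, so
\[
p-1\le\phi(\gamma)+w\,\phi(\delta).
\]
The generators of $\Gamma_k$ have $p\le0$ and $w\ge0$, so this inequality passes to $T_k(Y_0)$ by Lemma \ref{tor}(ii).

It follows that, starting from any degree in the support of $T_k(Y_0)$ and repeatedly adding $(1,1,0)$, we must meet the finite exceptional set. Since $s\ge0$, the support is finite. This proves \eqref{middle}.

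Finally, \eqref{koszul} for $\nu=\mp l$ and \eqref{middle} give
\[
X_{-l}\approx Y_{-l},\qquad X_l\approx Y_{l+2}[1]\langle1\rangle .
\]
The acyclic module $Y(E_l)$ is filtered with submodule $Y_{l+2}$, top quotient $Y_{-l}$ and negligible intermediate quotients. So $Y_{-l}\approx Y_{l+2}[1]$, and therefore $X_l\approx X_{-l}\langle1\rangle$.
\end{proof}

\section{Proof of Proposition \ref{finite}}

The following lemma is a substitute for Lemma \ref{model} that does not assume that the model is finite. Let $K$ be $M(V(\lambda))$ or $X(\beta)$.

\begin{lem}\label{strip}
Suppose that $\ell=\tau w-cs$, with $\tau>0$, is bounded on the degrees of $T_k(K)$. Then for all sufficiently large $m$, and all $n$ sufficiently large in terms of $m$,
\[
H^\bullet(K,d+\partial_n)\cong\Lambda_{m,n}\otimes T_m(K)
\]
as spaces graded by cohomological degree and $t$--weight. In particular $T_m(K)$ is finite--dimensional.
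\end{lem}

\begin{proof}
Consider the minimal model of $K$ over $\cH_k$. Suppose that $x,y\in T_k(K)$ are homogeneous basis vectors and that $Dx$ contains a term $b\otimes y$, where $b$ is a monomial in the $b_{ij}$ alone. Then $\ell(b)=\ell(x)-\ell(y)$ is bounded independently of $x$ and $y$. Now $\ell(b_{ij})\to\infty$ as $j\to\infty$, and each $b_{ij}$ occurs at most once in $b$. So only finitely many $b_{ij}$ occur in such terms.

Take $m\ge k$ larger than their indices $j$, and so large that $\ell(b_{ij})>0$ for $j\ge m$. By Lemma \ref{tor}(iii),
\begin{equation}\label{split}
T_n(K)\cong\Lambda_{m,n}\otimes T_m(K)\qquad(n\ge m)
\end{equation}
as $\Lambda_{m,n}$--modules, and $\ell$ takes values in a bounded interval $[\ell_0,\ell_1]$ on $T_m(K)$. Hence $\ell\ge\ell_0$ on $T_n(K)$.

Form the bar complex
\[
B=\bigoplus_{j\ge0}(\cH_n^+[1])^{\otimes j}\otimes K
\]
of the module $(K,d+\partial_n)$ over the differential graded algebra $(\cH_n,\partial_n)$. Since $\cH_n^+$ is acyclic, the inclusion $K\subset B$ is a quasi--isomorphism. Each $t$--weight component of $B$ is finite--dimensional, since $w$ is bounded below on $K$. Filtering by $s$ removes $\partial_n$ from the differential, and gives a convergent spectral sequence of $\Lambda_{1,n}$--modules
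\begin{equation}\label{ss}
E_1=T_n(K)\ \Longrightarrow\ H^\bullet(K,d+\partial_n).
\end{equation}
This spectral sequence exists for every $n\ge1$. Its $j$th differential has degree $(1-2j,\,j,\,-nj)$, and so lowers $\ell$ by $j(\tau n+c)$.

If $\tau n+c>\ell_1-\ell_0$, every differential therefore vanishes on $T_m(K)$. By \eqref{split} this subspace generates $E_1$ over $\Lambda_{m,n}$, so by induction on $j$ all differentials vanish. This proves the isomorphism. By \eqref{feigin}, its left side is the relative cohomology of a finite--dimensional Lie algebra with finite--dimensional coefficients, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
We may assume that $\lambda\in Q$, since otherwise $M(V(\lambda))=0$. Let $\Omega$ be the set of weights of $V(\lambda)$ and let $k=k(|\lambda|)$. The module $X(V(\lambda))$ has a finite filtration with quotients $X(\beta)$, $\beta\in\Omega$. By Lemma \ref{springer} it is enough to show that $X(\beta)$ is negligible for all $\beta\in\Omega+\Z\delta$. We use induction on the Euclidean length of $\bar\beta$. The case $\bar\beta=0$ is contained in Lemma \ref{springer}.

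Let $\bar\beta\ne0$. Any $\gamma$ with $\bar\gamma\ne0$ has $\gamma(h_i)<0$ for some $0\le i\le r$: if $\bar\gamma$ is dominant, take $i=0$. We can thus define an infinite sequence of reflections by
\[
\beta_0=\beta,\qquad \beta_{\nu+1}=\beta_\nu+l_\nu\alpha_{i_\nu},\qquad l_\nu=-\beta_\nu(h_{i_\nu})>0 .
\]
Each $\bar\beta_\nu$ lies in $W\bar\beta$, so $l_\nu\le|\lambda|$. For $0<j<l_\nu$, the finite part of $\beta_\nu+j\alpha_{i_\nu}$ lies in $\Omega$ and is shorter than $\bar\beta$. By the induction hypothesis and Proposition \ref{reflect},
\begin{equation}\label{chain}
X(\beta_{\nu+1})\approx X(\beta_\nu)\langle1\rangle\qquad(\nu\ge0).
\end{equation}
Since $W\bar\beta$ is finite, there are $\nu\ge0$, $\tau\ge1$ and $c\in\Z$ with $\beta_{\nu+\tau}=\beta_\nu+c\delta$. The height of $\delta$ is $\cox$, so
\begin{equation}\label{slope}
c\,\cox=l_\nu+\dots+l_{\nu+\tau-1}\le\tau|\lambda| .
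\end{equation}

Put $K=X(\beta_\nu)$. By \eqref{chain}, it suffices to prove that $K$ is negligible. Also by \eqref{chain}, the dimension function of $T_k(K)$ is invariant under translation by $(0,\tau,c)$ outside a finite set. Start from a degree in its support and repeatedly subtract $(0,\tau,c)$. As $s\ge0$, we must meet this finite set. Hence $\ell=\tau w-cs$ is bounded on $T_k(K)$. By Lemma \ref{strip}, $T_m(K)$ is finite--dimensional for some $m\ge k$.

It remains to descend from $m$ to $k$. For $j\ge k$, the inequality \eqref{slope} and the definition of $k$ give
\[
\ell(0,e_i,j)=\tau j-ce_i\ge\tau\Bigl(k-\frac{(\cox-1)|\lambda|}{\cox}\Bigr)>0 .
\]
So $\ell$ is positive on the generators of $\Gamma_{k,m}$, and the part of $\Gamma_{k,m}\otimes T_m(K)$ on which $\ell$ is below a given bound is finite--dimensional. Since $\ell$ is bounded on $T_k(K)$, Lemma \ref{tor}(iv) shows that $T_k(K)$ is finite--dimensional.
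\end{proof}

\section{Proof of Proposition \ref{bound}}

Let $V=V(\lambda)$ and $k=k(|\lambda|)$. We write $T_n(V)$ for $T_n(M(V))$, and put
\[
\omega_n=\prod_{i=1}^r\prod_{j=1}^{n-1}b_{ij}.
\]

\begin{lem}\label{dual}
For all sufficiently large $m$ and every $x\in\Z^3$, the dimension of $T_m(V)$ in degree $x$ equals the dimension of $T_m(V^*)$ in degree $\deg\omega_m-x$.
\end{lem}

\begin{proof}
By Proposition \ref{finite}, Lemma \ref{strip} applies to $M(V)$ and $M(V^*)$ with $\ell=w$. Fix $m$ large enough for both. Let $P(u,v,q)$ and $P^*(u,v,q)$ be the trigraded Poincar\'e polynomials of $T_m(V)$ and $T_m(V^*)$, and put $B_{ij}=uv^{e_i}q^j$. For large $n$, the Poincar\'e polynomial of $H^\bullet(\g_n,\g;V)$ is the value at $v=u^2q^n$ of
\[
P\prod_i\prod_{m\le j<n}(1+B_{ij}),
\]
and similarly for $V^*$.

Now $H^\bullet(\g_n,\g;V)=(H^\bullet(t\g_n)\otimes V)^\g$, and the nilpotent Lie algebra $t\g_n$ satisfies $\g$--equivariant Poincar\'e duality. Its top class has degree $(n-1)\dim\g$ and $t$--weight $\binom n2\dim\g$. Since $\dim\g=\sum_i(2e_i+1)$, the corresponding monomial is the value of $\prod_i\prod_{1\le j<n}B_{ij}$ at $v=u^2q^n$. Cancelling the factors $1+B_{ij}$ from the duality relation gives
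\[
P(u,v,q)=P^*(u^{-1},v^{-1},q^{-1})\prod_i\prod_{1\le j<m}B_{ij}
\]
at $v=u^2q^n$. This holds for infinitely many $n$, so it is an identity of Laurent polynomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Let $\ell$ be either $w-p$ or $p+s$. In both cases every generator $z$ of $\cH$ satisfies
\begin{equation}\label{ell}
\ell(z)\ge0,\qquad \ell(z)>\ell(1,0,0).
\end{equation}
Let $c$ be a lower bound for $\ell$ on $M(V)$ and $M(V^*)$. We show that
\begin{equation}\label{range}
c\le\ell\le\ell(\omega_k)-c\quad\text{on }T_k(V).
\end{equation}
By \eqref{ell} and Lemma \ref{tor}(ii), we have $\ell\ge c$ on $T_n(V)$ and $T_n(V^*)$ for all $n$. This gives the lower bound. With Lemma \ref{dual}, it also gives $\ell\le\ell(\omega_m)-c$ on $T_m(V)$ for large $m$.

Choose a homogeneous non--zero $x\in T_k(V)$ with $\ell(x)$ maximal. Let $\omega$ be the product of all the generators of $\Lambda_{k,m}$. By minimality, $\omega\otimes x$ is a cycle in $(\Lambda_{k,m}\otimes T_k(V),\bar D)$. It is not a boundary. Indeed, if $y\in T_k(V)$ is homogeneous and $b\otimes y'$ is a term of $\bar Dy$, then \eqref{ell} gives
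\[
\ell(y')=\ell(y)+\ell(1,0,0)-\ell(b)<\ell(y)\le\ell(x).
\]
So $\omega\otimes x$ defines a non--zero element of $T_m(V)$. Hence $\ell(\omega)+\ell(x)\le\ell(\omega_m)-c$, which is the upper bound in \eqref{range}.

For $\ell=w-p$ we may take $c=0$, and $\ell(\omega_k)=r\binom{k-1}2$. This is the first assertion.

Let $\g=sl_2$ and $\lambda=j\alpha_1$, so that $k=j+1$. The module $V(j\alpha_1)$ does not occur in a tensor product of fewer than $j$ copies of $\g$. For $\ell=p+s$ we may therefore take $c=j$. Since $\ell(\omega_k)=2j$, the second assertion follows.
\end{proof}

\section{Appendix}

We now determine the finite factor for $sl_2$, and estimate its size for the other simple Lie algebras. Both arguments use the inequality
\begin{equation}\label{semi}
\dim H^\bullet(\g_{n+1};V(\lambda))\ge2^r\dim H^\bullet(\g_n;V(\lambda)).
\end{equation}
It follows by semicontinuity from the family $\g\otimes\C[t]/(t^n(t-\varepsilon))$, whose members with $\varepsilon\ne0$ are isomorphic to $\g_n\oplus\g$.

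\begin{thm}\label{sl2}
Let $\g=sl_2$ and $n\ge1$. The space $H^\bullet(\g_n,\g;V(\lambda))$ is zero unless $\lambda=j\alpha_1$ with $0\le j<n$. In that case its Poincar\'e polynomial is
\[
\prod_{i=1}^{j}\bigl(uq^i+u^2q^n\bigr)\prod_{i=j+1}^{n-1}\bigl(1+u^3q^{n+i}\bigr).
\]
In particular $\dim H^\bullet(sl_2\otimes t\C[t]/t^n)=n^22^{n-1}$.
\end{thm}

\begin{proof}
The vanishing is clear from the weights of $\Lambda(t\g_n)$. Let $V=V(j\alpha_1)$ and $k=j+1\le n$. Write $(x)_l=(x;q)_l$ for the $q$--Pochhammer symbol. The Euler characteristic $\sum(-1)^p\dim M(V)^{p,s,w}v^sq^w$ is the multiplicity of the character $z^{-j}+\dots+z^j$ in
\[
G(z)=\frac{(qz)_\infty(q)_\infty(q/z)_\infty}{(vz)_\infty(v)_\infty(v/z)_\infty}.
\]
This multiplicity is minus the coefficient of $z^{j+1}$ in $(1-z)G(z)$. Ramanujan's ${}_1\psi_1$ sum \cite[(5.2.1)]{GR} gives
\[
(1-z)G(z)=\frac{(qv)_\infty}{(v^2)_\infty}\sum_{l\in\Z}\frac{(v^{-1})_l}{(v)_l}(vz)^l .
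\]
So the Euler characteristic of $M(V)$ is
\[
\frac{(vq^{j+1})_\infty}{(v^2)_\infty}\prod_{i=1}^j(v-q^i).
\]
The first factor is the Euler characteristic of $\cH_k$, so the second is that of $T_k(V)$. By Proposition \ref{bound}, $p+s=j$ on $T_k(V)$. There is thus no cancellation, and $T_k(V)$ has Poincar\'e polynomial $\prod_{i=1}^j(v+uq^i)$.

Each $b_{1i}$ has $p+s=2$, whereas $\bar D$ raises $p+s$ by one. So $\bar D=0$, and $T_n(V)=\Lambda_{k,n}\otimes T_k(V)$ has dimension $2^{n-1}$. The formula follows once we know that the spectral sequence \eqref{ss} degenerates, that is, once we know that $\dim H^\bullet(\g_n,\g;V)\ge2^{n-1}$.

By \eqref{semi} and \eqref{levi}, it is enough to check this for $n=j+1$. In that case $j\alpha_1$ is the highest weight of $\Lambda(t\g_n)^*$. Its weight space consists of the product of all $j$ generators of weight $\alpha_1$, multiplied by arbitrary elements of $\Lambda(\h\otimes t\C[t]/t^n)^*$. The differential vanishes on this space, because every term it produces repeats a generator of weight $\alpha_1$. So $V$ occurs $2^j$ times in $H^\bullet(t\g_n)$, as required.

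The last assertion follows from $\sum_{j<n}(2j+1)=n^2$.
\end{proof}

Combined with \eqref{levi} and the Clebsch--Gordan and K\"unneth formulas, this gives $\Ext^\bullet_{L_f(sl_2)}(V,V')$ for every $f$ and all finite--dimensional irreducible $L_f(sl_2)$--modules $V$ and $V'$.

For general $\g$, Theorem \ref{local} shows that the number
\[
c(\lambda)=2^{-rn}\dim H^\bullet(\g_n;V(\lambda))
\]
is independent of $n\ge m(|\lambda|)$. For $sl_2$ it equals $1$ for all $\lambda\in Q\cap P^+$. In every other type it is unbounded.

\begin{prop}
If $\g\ne sl_2$, then $\max\{c(\lambda):\lambda\in P^+,\ \lambda\le2n\rho\}\ge\exp(0.09\,rn)$ for all large $n$.
\end{prop}

\begin{proof}
By \eqref{semi}, we have $\dim H^\bullet(\g_n;V(\lambda))\le2^{rn}c(\lambda)$ for every $n\ge1$. All weights of $\Lambda(t\g_n)$ are at most $2n\rho$, so
\[
\dim H^\bullet(t\g_n)\le2^{rn}\sum_{\lambda\le2n\rho}c(\lambda)\dim V(\lambda).
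\]
The sum of the dimensions on the right grows polynomially in $n$.

On the other hand, the Euler characteristic of $H^\bullet(t\g_n)$, graded by $t$--weight, is $\prod_{j=1}^{n-1}(1-q^j)^{\dim\g}$. Sudler \cite{Su} proved that the largest absolute value of a coefficient of $\prod_{j=1}^n(1-q^j)$ is $\exp(\kappa n+o(n))$, where $\kappa=0.1986\ldots$. This is a lower bound for the maximum of the product on the unit circle. Therefore
\[
\dim H^\bullet(t\g_n)\ge\exp\bigl(\kappa n\dim\g+o(n)\bigr).
\]
Since $\dim\g=r(\cox+1)\ge4r$ and $4\kappa-\log2>0.09$, the proposition follows.
\end{proof}

\end{document}
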